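# Critical Slowing Down of the Kinetic Ising Model on Quenched Small-World Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Glauber–Ising model with sparse random shortcuts, keeping the network frozen instead of averaging the Hamiltonian. Let $K$ and $K'\ge K$ be the ring and shortcut couplings, and let $\xi=e^{2K}$. The dynamics is governed by the time $t_*=(8/\pi)\xi^2\ln\xi+2e^{2K'}$. When the ends of the shortcuts are equally spaced, we prove that the relaxation time above the critical temperature is $t_*/(K_c-K)$, up to factors independent of the shortcut density. Thus $z\nu=1$, but the amplitude violates the $\xi^2$ law of the regular chain. The violation is logarithmic for $K'\le2K$ and a power beyond. On the adding-type network we obtain the exact scaling limit of the magnetization on the time scale $t_*$. At the critical point it starts from a plateau of height $\pi/2-1$.

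## I. Introduction

Small-world networks [1,2] keep the local order of a lattice, while a few random shortcuts bring all vertices close together. The effect on an Ising chain is drastic. Adding any positive density of shortcuts produces a mean-field transition at a finite temperature, and the static properties are by now well understood [3,4].

How slowly such a system relaxes is a harder question. Zhu and Zhu [5] approached it by averaging the Hamiltonian over all networks and truncating the equation for the magnetization. They found $z\nu=1$ and concluded that the shortcuts leave the dynamic exponent $z=2$ unchanged. At low shortcut density their relaxation time reduces to $\xi^2/[8(K_c-K)]$, with $\xi=e^{2K}$. In the averaged model, however, every spin feels a weak global field. In an actual network a few spins feel a strong extra bond and the rest feel none.

In this article we treat the quenched problem rigorously. We prove $z\nu=1$ on the network solved statically in Ref. [4], and we show that the amplitude $\xi^2$ must be replaced by

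$$t_*=t_1+t_2,\qquad t_1=\frac8\pi\,\xi^2\ln\xi,\qquad t_2=2e^{2K'} .\tag{1}$$

On the adding-type network of Ref. [5] we find the exact kinetics in this unit of time.

Section II defines the networks, and Sec. III collects the dynamical tools. Section IV treats a single shortcut, with the calculation given in the Appendix. Sections V and VI contain the two main theorems. Section VII discusses the dynamic exponent, and Sec. VIII is a summary.

## II. Ising models built on small-world networks

We start from a ring of $N$ spins and add shortcuts in one of two ways.

(1) *The equally spaced network* [4]. Here $N=2n\ell$, and every $\ell$th site is marked. The marked sites are paired by a perfect matching, chosen uniformly among those that join no two consecutive marked sites.

(2) *The adding-type network* [5]. Each pair of sites is joined independently with probability $p/(N-1)$.

The Gibbs weight is

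$$\mu(\sigma)\propto\exp\Big(K\sum_{\rm ring}\sigma_x\sigma_y+K'\sum_{\rm shortcuts}\sigma_x\sigma_y\Big),\qquad K'=aK,\quad a\ge1 .$$

The model of Ref. [5] has $a=1$. We write $\xi=e^{2K}$ and $\xi'=e^{2K'}$.

The ends of the shortcuts are called *ports*, and the pieces of ring between consecutive ports are *segments*. A *wall* is a bond whose two spins differ. Summing over the interior of a segment of $\ell_e$ bonds leaves a coupling $\tilde K_e$ between its ports, with

$$\theta_e=\tanh\tilde K_e=\tanh^{\ell_e}K .$$

## III. The dynamic mechanism

### A. Relaxation time

Each spin is resampled at rate one from its conditional distribution. Let $\mathrm{Var}_B$ denote the conditional variance given all spins outside $B$. The Dirichlet form and the relaxation time are

$$\mathcal E(f)=\sum_x\langle\mathrm{Var}_xf\rangle=\sum_{\{\sigma,\sigma'\}}\frac{[f(\sigma)-f(\sigma')]^2}{\mu(\sigma)^{-1}+\mu(\sigma')^{-1}},\qquad \tau=\sup_f\frac{\mathrm{Var}f}{\mathcal E(f)} .$$

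The second sum runs over pairs of configurations that differ by one flip. We call its denominator the *resistance* of the flip.

The dynamics preserves the order of configurations. Hence $1/\tau$ is also the asymptotic decay rate of the magnetization started from the all-plus state.

In a segment with fixed ends, Glauber's linear equations [6] show that the mean number of disagreements between two ordered copies decays at rate at least $1-\tanh2K\ge\xi^{-2}$. The segments are independent given the ports, so

$$\langle\mathrm{Var}(f\mid\text{ports})\rangle\le\xi^2\,\mathcal E(f).\tag{2}$$

### B. Correlation inequalities

For a ferromagnet, let $G_{xy}$ be the sum, over self-avoiding paths from $x$ to $y$, of the product of $\tanh(\text{coupling})$ along the path. Fisher [7] bounds the zero-field correlation by $G_{xy}$. Ding, Song and Sun [8] show that external fields cannot increase influences or covariances. Together these give, for arbitrary fields,

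$$0\le\mathrm{Cov}(\sigma_x,\sigma_y)\le G_{xy},\qquad 0\le\langle\sigma_x|\sigma_y={+}\rangle-\langle\sigma_x|\sigma_y={-}\rangle\le2G_{xy}.\tag{3}$$

Suppose that flipping $\sigma_x$ changes $f$ by at most $2\kappa_x$ and $f'$ by at most $2\kappa'_x$. Then $\sum_x\kappa_x\sigma_x\pm f$ are increasing functions, and the FKG inequality gives [9]

$$|\mathrm{Cov}(f,f')|\le\sum_{x,y}\kappa_x\kappa'_y\,\mathrm{Cov}(\sigma_x,\sigma_y).\tag{4}$$

## IV. Reversal of a single shortcut

Shortcuts are known to pin walls at zero temperature [10]. A lone wall cannot pass a port without creating a second wall on the shortcut. Two walls arriving on both sides of the same port can pass: they merge into one wall on the shortcut and emerge at its other end. Their distances from the port perform a two-dimensional random walk that must hit a corner, and this is the origin of the logarithm in Eq. (1).

To make this precise, take a shortcut with ports $u,u'$. Call the segments ending at $u$ arms 1 and 2, and those ending at $u'$ arms 3 and 4. Fix the spins $b_i$ at the far ends of the arms.

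The *block* consists of the two ports and the interiors of the four arms. Let $\nu$ be its Gibbs measure and $\mathcal E_\nu$ its Dirichlet form. The *core* consists of the ports and the arm sites within distance $R=\lfloor\xi/(\ln\xi)^{1/4}\rfloor$ of them. Let $\mathcal E_\nu^{\rm core}$ be the part of $\mathcal E_\nu$ due to core sites. Put

$$g=\tilde K_1b_1+\tilde K_2b_2,\qquad g'=\tilde K_3b_3+\tilde K_4b_4,\qquad W=\frac{\cosh(g-g')}{\cosh(g+g')} .$$

**Lemma 1.** *Let $K\to\infty$, with all four arm lengths in $[\xi/A,A\xi]$. For a function $f$ on the block, put $F(s,s')=\nu(f\mid\sigma_u=s,\sigma_{u'}=s')$. The constants and error terms below depend only on $A$.*

*(a) $\mathrm{Var}_\nu f\le Ct_*\,\mathcal E_\nu(f)$.*

*(b) $(W/t_*)[F(++)-F(--)]^2\le(1+o(1))\,\mathcal E^{\rm core}_\nu(f)+o(1)\,\mathcal E_\nu(f)$.*

*(c) There is an odd function $\phi$ of the core spins, independent of the $b_i$, with $|\phi|\le1$ and*

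$$\mathcal E_\nu(\phi)\le(4+o(1))\,W/t_* .$$

*It equals $(\sigma_u+\sigma_{u'})/2$ whenever the arms have no wall in the core.*

Parts (b) and (c) are matching bounds: the conductance between the two aligned states is asymptotically $W/t_*$. The proof is in the Appendix.

## V. Kinetic Ising model on the equally spaced network

Viana Lopes *et al.* [4] solved the statics of this network. Its critical point $K_c$ is the solution of $\Lambda=1$, where

$$\Lambda=\theta(1+2\theta'),\qquad\theta=\tanh^\ell K,\qquad\theta'=\tanh K'.$$

For large $\ell$ this gives $e^{2K_c}\sim2\ell/\ln3$.

Rigorous dynamical results have come from general bounds. Mossel and Sly [11] prove rapid mixing when $(\Delta-1)\tanh K<1$, where $\Delta$ is the maximal degree. Here that condition stops at $K\approx0.55$, far below $K_c$. The methods of Refs. [12–14] reach a critical point. They bound $\tau$ by a power of the susceptibility or of $N$, but on sparse graphs the power exceeds its mean-field value. The following theorem gives the exact power, together with the dependence on the shortcut density.

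**Theorem 1.** *There are absolute constants $c,C,\ell_0>0$ with the following property. For every $\ell\ge\ell_0$, $a\ge1$ and $K_c-1\le K<K_c$,*

$$c\,\frac{t_*}{K_c-K}\le\tau\le C\,\frac{t_*}{K_c-K}\tag{5}$$

*with probability tending to one as $N\to\infty$.*

In this range, for $\ell_0$ large, we have $\xi/5\le\ell\le5\xi$, $10^{-4}\le\theta\le\frac12$ and $\theta'\ge\frac12$. The derivative

$$\frac{d\ln\Lambda}{dK}=\frac{2\ell}{\sinh2K}+\frac{2a\,\mathrm{sech}^2aK}{1+2\tanh aK}$$

lies between two positive absolute constants. Therefore $\delta=1-\Lambda$ is comparable to $K_c-K$.

Summing over the segments leaves an Ising measure $\pi$ for the port spins $s$. It lives on a cubic graph $\Gamma$, with couplings $\tilde K$ on the ring edges and $K'$ on the shortcuts.

In a uniform matching, a given connected subgraph pattern with $k$ independent cycles has $O(n^{1-k})$ expected copies. Our restriction on the matching has probability bounded away from zero. So for any fixed radius, with probability tending to one, every ball of $\Gamma$ contains at most one cycle, and at least half of the balls are trees.

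### A. Relaxation of the ports

Let $\mathrm{Var}_j$ be the conditional variance over both ports of shortcut $j$, and put $\mathcal D(F)=\sum_j\langle\mathrm{Var}_jF\rangle$.

**Lemma 2.** *If all balls of $\Gamma$ of a sufficiently large radius, depending only on $\delta$, contain at most one cycle, then $\mathrm{Var}_\pi F\le C\delta^{-1}\mathcal D(F)$ for all $F$.*

*Proof. Step 1: lowering the ring couplings.* We use stochastic localization [15,16]. Its combination with Eq. (3) follows Bauerschmidt and Dagallier [12].

Let $\pi_0$ be an Ising measure on a union of shortcuts of $\Gamma$, with arbitrary fields and ring couplings $0\le\hat K_{xy}\le\tilde K$. Define $Q$ by $s\cdot Qs=\sum\hat K_{xy}(s_x+s_y)^2$. Then $0\le Q\le4\tilde K\le3$. For a Brownian motion $\beta_\alpha$, $0\le\alpha\le1$, the equation

$$d\pi_\alpha(s)=\pi_\alpha(s)\,(s-\langle s\rangle_\alpha)\cdot Q^{1/2}d\beta_\alpha$$

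defines a martingale of the form $\pi_\alpha\propto e^{-\alpha s\cdot Qs/2+h_\alpha\cdot s}\pi_0$. Thus $\pi_\alpha$ is an Ising measure with random fields and with ring couplings multiplied by $1-\alpha$. By Itô's formula, $V(\alpha)=\mathbb E\,\mathrm{Var}_\alpha F$ satisfies

$$0\le-V'(\alpha)\le3\,\mathbb E\sum_v\mathrm{Cov}_\alpha(F,s_v)^2 .\tag{6}$$

The quantity $\langle\mathrm{Var}_jF\rangle$ is the minimum of $\langle(F-F')^2\rangle$ over functions $F'$ independent of shortcut $j$. It is therefore concave in the measure, and $\mathbb E\,\mathcal D_\alpha(F)\le\mathcal D_0(F)$. At $\alpha=1$ the shortcuts are independent, so $V(1)\le\mathcal D_0(F)$.

*Step 2: regions with at most one cycle.* Let $B$ be a union of shortcuts that spans a forest. Contract each shortcut, and root each resulting tree at a leaf. Every vertex then has at most three children, so the child-to-parent matrix $U$ has norm at most $\sqrt3$.

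The matrix $\theta^{\rm dist}$ is bounded entrywise by $(1-\theta U)^{-1}(1-\theta U^T)^{-1}$. By Eq. (3), the covariance matrix of the port spins has norm at most $2(1-\sqrt3/2)^{-2}$, for all fields and all $\alpha$. Equation (6) then gives $-V'\le CV$. Hence

$$\langle\mathrm{Var}_BF\rangle\le C\sum_{j\subset B}\langle\mathrm{Var}_jF\rangle\tag{7}$$

for all fields and all ring couplings in $[0,\tilde K]$. Bounded relaxation times on trees go back to Ref. [17].

If $B$ spans one cycle, delete a ring edge of that cycle. Probabilities change by a factor of at most $e^{2\tilde K}\le3$. Both sides of Eq. (7) are minima of mean squares, so the inequality persists with a larger $C$.

*Step 3: counting paths.* All paths below are non-backtracking. The *weight* of a path is the product of the factors $\theta$ and $\theta'$ along it.

A path ending in a ring edge can be extended by a ring edge, or by a shortcut followed by one of two ring edges. These extensions have total relative weight $\Lambda$. For the first step from a port $v$, the total is $2\theta(1+\theta')\in[\Lambda,2\Lambda]$. This has three consequences.

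(i) Consider a family of paths from $v$, each ending in a ring edge and containing at least $k$ ring edges. If no member extends another, the total weight is at most $2\Lambda^k$. All paths from $v$ with at least $k$ ring edges have total weight at most $C\Lambda^k/\delta$.

(ii) A path with $k$ ring edges has weight at least $(\theta/2)^{k+1}$. So a path of weight at most $2^{-r}$ has at least $c_0r-1$ ring edges. We take the absolute constant $c_0>0$ small enough that $\Lambda^{c_0}\ge3/4$.

(iii) At most $n_r=C2^r\Lambda^{c_0r}$ paths from $v$ have weight at least $2^{-r}$. Indeed, since $\theta\le\frac12$, the paths that end in a ring edge and have weight in $[2^{-i-1},2^{-i})$ form a family as in (i). By (ii) there are at most $C2^i\Lambda^{c_0i}$ of them, and we sum over $i<r$.

*Step 4: covariances with single spins.* Fix $\alpha$ and the fields. Let $B_r(v)$ be the union of the shortcuts reached from $v$ by a path of weight at least $2^{-r}$. By (iii) it contains at most $n_r$ shortcuts. Reversing paths shows that each shortcut lies in at most $2n_r$ of the sets $B_r(v)$. Define

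$$Y_{-1}(v)=s_v,\qquad Y_r(v)=\langle s_v\mid\text{spins outside }B_r(v)\rangle_\alpha\quad(0\le r\le r_0),$$

where $r_0$ will depend only on $\delta$. The set $B_r(v)$ and its neighbors lie within distance $2r_0+3$ of $v$, so they span at most one cycle.

By Eq. (3), flipping an outside spin $s_w$ changes $Y_r(v)$ by at most $2I_r(v,w)$. Here $I_r(v,w)$ is the sum, at the lowered couplings, over self-avoiding paths from $v$ to $w$ through $B_r(v)$. There are at most two such paths, and each has weight below $2^{-r}$. Also $\tanh[(1-\alpha)\tilde K]\le(1-3\alpha/4)\theta$. With (ii) this gives

$$I_r(v,w)\le C2^{-r}e^{-c\alpha r}.$$

Since $Y_r$ is the conditional mean of $Y_{r-1}$, the Cauchy–Schwarz inequality and Eq. (7) give

$$\begin{aligned}\mathrm{Cov}_\alpha(F,Y_{r-1}-Y_r)^2&\le\langle\mathrm{Var}_{B_r}Y_{r-1}\rangle\langle\mathrm{Var}_{B_r}F\rangle\\&\le Cn_r4^{-r}e^{-2c\alpha r}\sum_{j\subset B_r(v)}\langle\mathrm{Var}_jF\rangle .\end{aligned}$$

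Summing over $v$ produces a second factor $n_r$, which cancels the remaining powers of two:

$$\sum_v\mathrm{Cov}_\alpha\big(F,Y_{r-1}(v)-Y_r(v)\big)^2\le Ce^{-2c(\delta+\alpha)r}\,\mathcal D_\alpha(F).\tag{8}$$

It remains to treat $Y_{r_0}$. By (i) and (ii), the row and column sums of $I_{r_0}$ are at most $C\Lambda^{c_0r_0}/\delta$. By (i) and Eq. (3), those of the spin covariance matrix are at most $C/\delta$. Equation (4) then bounds the norm of the covariance matrix of the variables $Y_{r_0}(v)$ by $C\delta^{-3}\Lambda^{2c_0r_0}$. Choose $r_0$ so that this is at most $1/12$. Then

$$\sum_v\mathrm{Cov}_\alpha(F,Y_{r_0}(v))^2\le\tfrac1{12}\mathrm{Var}_\alpha F .$$

Now write $s_v=\sum_{r=0}^{r_0}(Y_{r-1}-Y_r)+Y_{r_0}$. Minkowski's inequality and Eq. (8) yield

$$\sum_v\mathrm{Cov}_\alpha(F,s_v)^2\le\frac{C}{(\delta+\alpha)^2}\,\mathcal D_\alpha(F)+\frac16\mathrm{Var}_\alpha F .$$

Insert this in Eq. (6) with $\pi_0=\pi$ and integrate over $\alpha$. The result is

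$$\mathrm{Var}_\pi F\le(1+C/\delta)\,\mathcal D(F)+\tfrac12\mathrm{Var}_\pi F,$$

which proves the lemma. ∎

### B. The upper bound

Given $f$, let $F=\langle f\mid\text{ports}\rangle$, and let $H_j$ be the block of shortcut $j$. Given the other ports, $H_j$ is independent of all remaining spins. Jensen's inequality therefore gives

$$\langle\mathrm{Var}_jF\rangle\le\langle\mathrm{Var}_{H_j}f\rangle .$$

Each site belongs to at most two blocks, so Lemma 1(a) gives $\mathcal D(F)\le Ct_*\mathcal E(f)$. By Eq. (2) and Lemma 2,

$$\mathrm{Var}f\le\xi^2\mathcal E(f)+\mathrm{Var}_\pi F\le C\,\frac{t_*}{\delta}\,\mathcal E(f).$$

### C. The lower bound

Let $S=\sum_vs_v$. By Griffiths' inequality, a correlation is at least the weight of any self-avoiding path between the two ports. At least half of the ports have a tree neighborhood of radius $2/\delta+2$. Hence

$$\mathrm{Var}\,S\ge n\sum_{0\le k\le1/\delta}\Lambda^k\ge\frac{cn}\delta .$$

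Take $f=\sum_j\phi_j$, where $\phi_j$ is the function of Lemma 1(c) for shortcut $j$. The cores are disjoint, so $\mathcal E(f)\le Cn/t_*$.

Given the ports, the arms have no wall in core $j$ with probability $1-O(R/\xi)$. Therefore $\langle\phi_j\mid\text{ports}\rangle$ differs from $(s_u+s_{u'})/2$ by a function of at most six ports that is uniformly $o(1)$ as $\ell\to\infty$. Applying Eq. (4) to these differences gives

$$\mathrm{Cov}(f,S)\ge\big(\tfrac12-o(1)\big)\mathrm{Var}\,S\ge\tfrac13\mathrm{Var}\,S .$$

It follows that $\mathrm{Var}f\ge\frac19\mathrm{Var}\,S$, and so $\tau\ge ct_*/\delta$. This completes the proof of Theorem 1. ∎

## VI. Kinetic Ising model on the adding-type network

Let $m(t)$ be the magnetization per site at time $t$, starting from the all-plus state. The dynamics runs on each frozen network, and only the result is averaged over networks. We let $N\to\infty$ first; either the upper or the lower limit may be used. The small-world limit is then

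$$K\to\infty,\qquad p\,\xi\to\lambda\in(0,\infty).$$

The static critical point lies at $\lambda=1$ [4].

The limiting system lives on the 4-regular tree. Each vertex $j$ represents a shortcut and carries one spin $s_j$. Its four edges are divided into two pairs, one for each port. The edges have independent exponential lengths $x_e$ of mean $1/\lambda$, and couplings given by $\tanh\tilde K_e=e^{-2x_e}$. Let $g_j$ and $g_j'$ be the fields exerted on $s_j$ through the two pairs. The spin flips at rate

$$c_j(s)=e^{-2s_jg_j}+e^{-2s_jg'_j}.\tag{9}$$

**Theorem 2.** *In the small-world limit, for every $t>0$,*

$$m(t\,t_*)\to m_\lambda(t)=\lambda\,\mathbb E\big[s_j(t)\tanh x_e\big].\tag{10}$$

*Here $e$ is an edge at $j$, and $s(t)$ follows the rates (9) from the all-plus state. Moreover,*

$$m_\lambda(0^+)=\lambda^2\int_0^\infty e^{-\lambda x}\tanh x\,dx,\qquad m_1(0^+)=\frac\pi2-1,$$

*and $m_\lambda(t)\to0$ as $t\to\infty$ whenever $\lambda<1$.*

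We prove this first for a finite piece of the network, using the variational approach to metastability [18].

### A. A finite tree

Take finitely many shortcuts which, together with their arms, form a tree. Freeze the ports at its boundary, and suppose that $\ell_e/\xi\to x_e\in(0,\infty)$ for every segment.

With probability tending to one, the two ports of each shortcut agree. The law of their common values converges to the Gibbs measure of the limiting system. Multiplying Eq. (9) by the conditional probability of $s_j$ gives $W_j$, the quantity $W$ of Sec. IV. The limiting dynamics is therefore reversible, with Dirichlet form

$$\bar{\mathcal E}(F)=\sum_j\big\langle W_j\,[F(s_j={+})-F(s_j={-})]^2\big\rangle .$$

Let $O$ be a uniformly bounded observable whose conditional mean, given aligned ports $s$, converges to $\bar O(s)$. For $\omega>0$,

$$\int_0^\infty e^{-\omega t}\langle O(0)O(t\,t_*)\rangle\,dt=\max_f\big[2\langle Of\rangle-\omega\langle f^2\rangle-t_*\mathcal E(f)\big].\tag{11}$$

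We show that the right side converges to the corresponding maximum for $\bar O$ and $\bar{\mathcal E}$.

*Upper bound.* The maximizer satisfies $|f|\le\|O\|_\infty/\omega$ and $t_*\mathcal E(f)\le C$. Put $F=\langle f\mid\text{ports}\rangle$. By Eq. (2), $\langle(f-F)^2\rangle\le C\xi^2/t_*\to0$.

Apply Lemma 1(b) in each block, average over the spins outside it, and use Jensen's inequality. Since the cores are disjoint, the restriction of $F$ to aligned ports satisfies $\bar{\mathcal E}(F)\le t_*\mathcal E(f)+o(1)$. This gives the upper bound.

*Lower bound.* Given $F(s)$, extend it multilinearly and take $f=F(\phi_1,\phi_2,\dots)$. Then $f-F(s)\to0$ in mean square. For a site $x$ in core $j$,

$$\mathrm{Var}_xf=(\partial_jF)^2\,\mathrm{Var}_x\phi_j .$$

Unless another core contains a wall, $\partial_jF=\frac12[F(s_j={+})-F(s_j={-})]$.

To estimate the exceptional event, compare with the free Ising measure on the tree. Our measure has bounded density with respect to it, and under the free measure the walls are independent. The event has free probability $o(1)$. It is independent of $\sum_x\mathrm{Var}_x\phi_j$, which depends only on the walls in core $j$ and has free mean $O(1/t_*)$ (see the Appendix). Its contribution to $\mathcal E(f)$ is therefore $o(1/t_*)$.

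Lemma 1(c) now gives $t_*\mathcal E(f)\le\bar{\mathcal E}(F)+o(1)$, which is the lower bound.

Autocorrelation functions are bounded and nonincreasing. Convergence of their Laplace transforms therefore implies convergence at each $t>0$. By polarization, the same holds for the correlation between two different observables. Taking one observable to be the density of the initial law, we obtain convergence from any initial law of bounded density whose port marginal converges.

### B. The infinite network

Fix a site $o$, and explore the network from it through $k$ generations of shortcuts. In the stated limits, the explored region is a tree with probability tending to one, and no site in it carries two shortcuts. The segment lengths divided by $\xi$ converge to independent exponentials. So do the distances from $o$ to the two ends of its segment; call their limits $y,y'$. We may couple the lengths so that they converge almost surely.

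By monotonicity, $\langle\sigma_o(t)\rangle$ lies between its values in two processes on this finite tree:

- The upper process has plus boundary ports and starts from the all-plus state.
- The lower process has minus boundary ports and starts from equilibrium conditioned on all interior ports being plus.

The tree has $O(\xi)$ bonds, so both initial laws have bounded density. Section VI A applies to both, and in both the limiting initial state is all plus.

The two limiting processes agree near $o$ with probability tending to one as $k\to\infty$. To see this, drive both with common clocks of rate $r_j=4\prod_{e\ni j}\coth x_e$, which exceeds the sum of the two flip rates at $j$. A disagreement can reach $j$ only when its clock rings and a neighbor already disagrees.

For any $\omega>0$, the probability that a disagreement crosses a given path by time $t$ is at most $e^{\omega t}\prod_jr_j/(r_j+\omega)$. The rates at alternate vertices are independent. Choose $\omega$ so that $\mathbb E[r_j/(r_j+\omega)]\le1/10$. Summing over the $O(3^k)$ paths gives $O(3^k10^{-k/2})\to0$. This also shows that the dynamics (9) is well defined on the infinite tree.

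For end spins $s,s'$ and $x=y+y'$, the limiting conditional mean of $\sigma_o$ is

$$\frac{se^{-2y}+s'e^{-2y'}}{1+ss'e^{-2x}} .$$

Its integral over $0<y<x$ is $\frac12(s+s')\tanh x$. Since $(y,y')$ has density $\lambda^2e^{-\lambda x}$, Eq. (10) follows. Letting $t\downarrow0$ gives $m_\lambda(0^+)$, and

$$\int_0^\infty e^{-x}\tanh x\,dx=\int_0^1\frac{1-w^2}{1+w^2}\,dw=\frac\pi2-1 .$$

Finally, $\limsup_{t\to\infty}m_\lambda(t)$ is at most $\lambda$ times the mean equilibrium value of $s_j$ with a plus boundary at depth $k$. Flip the boundary spins one at a time and use Eq. (3). This bounds the mean by

$$C\,(3\,\mathbb Ee^{-2x_e})^k=C\Big(\frac{3\lambda}{\lambda+2}\Big)^k,$$

which tends to zero for $\lambda<1$. Since $m_\lambda\ge0$, Theorem 2 is proved. ∎

## VII. The influence of the shortcuts on the dynamic exponent

The statement $z=2$ has two meanings for this model. The first concerns the divergence at $K_c$, and it follows from $z\nu=1$ if one adopts the mean-field value $\nu=1/2$. Theorem 1 proves $z\nu=1$.

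The second meaning is that of the regular chain, where times scale as $\xi^2$. This law fails in the presence of shortcuts. Near $K_c$ the length $\xi$ is comparable to $\ell$, so Eq. (5) reads

$$\tau\asymp\frac1{K_c-K}\times\begin{cases}\ell^2\ln\ell,&1\le a\le2,\\ \ell^{\,a},&a>2,\end{cases}$$

for fixed $a$. The exponent relating time to length is thus $\max(2,a)$, with a logarithmic factor when $a\le2$. To leading order, $K_c$ does not depend on $a$ at all.

The second regime is consistent with the simulations of Jeong, Choi and Park [19]. On a related network they observed relaxation times growing exponentially with the ratio of the couplings.

Theorem 2 shows the same failure on the adding-type network. The function $m(t)$ is nonincreasing, so it stays above $m_\lambda(0^+)-o(1)$ for all times $o(t_*)$. These include every fixed multiple of $\xi^2$. For $\lambda<1$, the remaining magnetization then decays in a time of order $t_*$.

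## VIII. Summary and discussion

*The equally spaced network:* The relaxation time is $t_*/(K_c-K)$ up to absolute constants. This gives the exact exponent and the exact order of its amplitude for the quenched model.

*The adding-type network:* In the small-world limit the magnetization follows the explicit dynamics (9). The time unit, including the constant $8/\pi$, is exact, and so is the height of the plateau.

*The averaged Hamiltonian:* It predicts the exponent $z\nu=1$ correctly. It misses the factor $\ln\xi$ and the plateau, both of which come from the pinning of walls at individual shortcuts.

*Prospects:* We have not determined the numerical prefactor in Eq. (5), nor treated the finite-size window at $K_c$. For the adding-type network we have not proved how the decay time of $m_\lambda$ diverges as $\lambda\uparrow1$. That requires control of rare clusters of closely spaced ports.

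## Appendix: Proof of Lemma 1

Write $\sigma_{i,x}$ for the spin at distance $x$ on arm $i$. Bond $X$ of an arm joins its sites $X-1$ and $X$. We call $(\sigma_{i,R})_{i=1}^4$ the *pattern*.

Let $\nu_0$ be the free Ising measure on the core. Under $\nu_0$ the spin $\sigma_u$ is uniform and the walls are independent. Their odds are $1/\xi$ on the arms and $1/\xi'$ on the shortcut. Since $R=o(\xi)$, the core has no wall with probability $1-o(1)$.

The $\tilde K_i$ are bounded, and shortening an arm by $R$ changes them by $o(1)$. So the density of the core marginal of $\nu$ with respect to $\nu_0$ is

$$\rho=(1+o(1))\,\frac{\exp\sum_i\tilde K_ib_i\sigma_{i,R}}{\cosh(g+g')} .$$

It is bounded above and below. For the patterns $(--++)$ and $(++--)$ it is asymptotic to $2w_1$ and $2w_2$ respectively, where

$$w_{1,2}=\frac{e^{\pm(g'-g)}}{2\cosh(g+g')},\qquad w_1+w_2=W .$$

We also have $\nu(++),\nu(--)\ge c$ and $\nu(\sigma_u\ne\sigma_{u'})\sim W/\xi'$. We shall twice use the lattice sum

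$$\sum_{x=1}^R\sum_{y=0}^R\frac{x^2}{(x^2+y^2)^2}=\frac\pi4\ln R+O(1).\tag{A1}$$

**(1) Parts (a) and (b).** Let $\bar f$ be the conditional mean of $f$ given the core. For flips at distance less than $R$ from the ports, Jensen's inequality shows that the Dirichlet form of $\bar f$ is at most $\mathcal E^{\rm core}_\nu(f)$.

Fix the pattern $(--++)$. Consider the core configurations with both ports plus and exactly two walls, on bond $X$ of arm 1 and bond $Y$ of arm 2. They form a square grid $1\le X,Y\le R$. Each has probability $(1+o(1))w_1\xi^{-2}$, so each grid edge has resistance $(2+o(1))\xi^2/w_1$.

From the corner $(1,1)$, flipping $u$ leads to the *middle state*, whose only wall is on the shortcut. Flipping $u'$ next leads to the corner of a second grid, with both ports minus and walls on arms 3 and 4. Each of these two flips has resistance $(1+o(1))(\xi^2+\xi')/w_1$.

We construct a flow by the method of random paths [20]. Identify $(X,Y)$ with the square $[X-1,X]\times[Y-1,Y]$. Choose a point with polar angle uniform in $(0,\pi/2)$ and radius uniform in $(R/2,R)$. Follow the squares crossed by the straight line from this point to the origin. Then pass through the middle state, and follow the same line outward in the second grid.

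The line crosses the side $\{X\}\times[Y-1,Y]$ with probability at most

$$\frac2\pi\,\frac{X}{X^2+(Y-1)^2},$$

and similarly for horizontal sides. By Eq. (A1), the squared currents in one grid sum to at most $(2/\pi)\ln R+O(1)$. The energy of this unit flow is therefore at most

$$\frac{1+o(1)}{w_1}\Big[2\cdot2\xi^2\cdot\frac2\pi\ln R+2\xi'+O(\xi^2)\Big]=(1+o(1))\frac{t_*}{w_1}.$$

The pattern $(++--)$ gives a disjoint flow, with $w_2$ in place of $w_1$. Mixing the two in the ratio $w_1:w_2$ gives a unit flow of energy at most $(1+o(1))t_*/W$. Let $\eta_+$ and $\eta_-$ be its initial and final distributions. The Cauchy–Schwarz inequality gives

$$[\eta_+(\bar f)-\eta_-(\bar f)]^2\le(1+o(1))\,\frac{t_*}W\,\mathcal E^{\rm core}_\nu(f).$$

Each grid state has $\eta_\pm$-mass at most $C/R^2$. So the density of $\eta_\pm$ with respect to $\nu(\cdot\mid\pm\pm)$ is at most $C\xi^2/R^2\le C\sqrt{\ln\xi}$. By Eq. (2),

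$$[\eta_\pm(\bar f)-F(\pm\pm)]^2\le C\sqrt{\ln\xi}\;\xi^2\,\mathcal E_\nu(f)=o(t_*)\,\mathcal E_\nu(f).$$

These two estimates prove (b).

For (a), stop the first flow at the middle state. That state has conditional probability $1-o(1)$ given the ports $(-+)$. By Eq. (2), the value of $\bar f$ there differs from $F(-+)$ by at most $[C\xi^2\mathcal E_\nu(f)/\nu(-+)]^{1/2}$. Hence

$$\nu(-+)\,[F(-+)-F(++)]^2\le Ct_*\,\mathcal E_\nu(f).$$

The same holds for $(+-)$. Together with (b) and Eq. (2), this proves (a).

**(2) Part (c).** For $1\le x,y<R$, define the probability weights

$$q(x,y)=\frac1Z\,\frac{xy}{(x^2+y^2)^2},\qquad Z=\tfrac12\ln R+O(1).$$

With $\mathrm{Maj}$ denoting the majority of three spins, put

$$\psi=\frac12\sum_{x,y}q(x,y)\Big[\mathrm{Maj}(\sigma_{u'},\sigma_{1,x},\sigma_{2,y})+\mathrm{Maj}(\sigma_u,\sigma_{3,x},\sigma_{4,y})\Big],$$

$$\phi=\frac{t_1}{t_*}\,\psi+\frac{t_2}{t_*}\,\frac{\sigma_u+\sigma_{u'}}2 .$$

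All properties in (c) except the energy bound are immediate.

*Flips on the arms.* Flipping $\sigma_{1,x}$ changes $\psi$ by $\Delta_x=\sum_yq(x,y)\mathbf 1[\sigma_{2,y}\ne\sigma_{u'}]$. Its contribution to $\mathcal E_\nu(\psi)$ is $\frac14\nu(v_x\Delta_x^2)$, where $v_x$ is the conditional variance of the spin. We have $v_x=1$ if the two neighbors of the site disagree, an event of $\nu_0$-probability at most $2/\xi$. Otherwise $v_x\le4/\xi^2$.

Let $Y$ be the first bond of arm 2 that carries a wall, and set $Y=0$ if the shortcut carries one. If there is no such wall in the core, then $\Delta_x=0$. Under $\nu_0$, the variable $Y$ is independent of the walls on arm 1, and it takes each value with probability at most $1/\xi$. Bounding a unimodal sum by its integral plus its maximum gives

$$\Delta_x\le\sum_{y\ge Y}q(x,y)\le\frac{x+1}{2Z(x^2+Y^2)} .$$

Condition on a value $Y\ge1$ and on disagreeing neighbors. Then the core has no further wall with probability $1-o(1)$, so the conditional mean of $\rho$ is $w_1+w_2+o(1)=W+o(1)$.

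The terms with $Y=0$ contribute $O(\xi^{-2}Z^{-2})$ in total. Those with agreeing neighbors contribute $O(\xi^{-3}Z^{-1})$. Both are negligible. By Eq. (A1), the four arms together contribute at most

$$(1+o(1))\cdot4\cdot\frac14\cdot\frac2\xi\cdot\frac W\xi\cdot\frac{(\pi/4)\ln R}{4Z^2}=(4+o(1))\frac W{t_1}.$$

*Flips of the ports.* Flipping $u'$ changes $\psi$ by $\Delta'=\sum q(x,y)\mathbf 1[\sigma_{1,x}\ne\sigma_{2,y}]\le1$. This depends only on the walls of arms 1 and 2, and

$$\nu_0(\Delta'^2)\le\sum_{x,y}q(x,y)\frac{x+y}\xi\le\frac{CR}{Z\xi}=o(1/\ln\xi).$$

Either before or after the flip, at least two of the three bonds at $u'$ carry walls. This has $\nu_0$-probability at most $3/\xi^2$, independently of $\Delta'$. The same argument applies to $u$. So the ports contribute $o(1/t_1)$ to $\mathcal E_\nu(\psi)$.

The function $(\sigma_u+\sigma_{u'})/2$ changes only when a port flips, and then by one. Every such flip starts or ends with unequal ports. Its energy is therefore at most

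$$2\,\nu(\sigma_u\ne\sigma_{u'})=(4+o(1))\,W/t_2 .$$

Combining the port terms by the triangle inequality, we obtain

$$\mathcal E_\nu(\phi)\le\frac{(4+o(1))Wt_1+\big[2\sqrt{Wt_2}+o(\sqrt{t_*})\big]^2}{t_*^2}=(4+o(1))\frac W{t_*}.$$

This proves (c). Since $\rho$ is bounded below, the energy of $\phi$ under $\nu_0$ is also $O(1/t_*)$, as used in Sec. VI A. ∎

## References

[1] D. J. Watts and S. H. Strogatz, Nature **393**, 440 (1998).

[2] M. E. J. Newman and D. J. Watts, Phys. Rev. E **60**, 7332 (1999).

[3] A. Barrat and M. Weigt, Eur. Phys. J. B **13**, 547 (2000).

[4] J. Viana Lopes, Yu. G. Pogorelov, J. M. B. Lopes dos Santos and R. Toral, arXiv:cond-mat/0402138, Eqs. (30) and (56).

[5] J.-Y. Zhu and H. Zhu, arXiv:cond-mat/0212542.

[6] R. J. Glauber, J. Math. Phys. **4**, 294 (1963).

[7] M. E. Fisher, Phys. Rev. **162**, 480 (1967).

[8] J. Ding, J. Song and R. Sun, arXiv:2107.09243, Theorem 1.1 and Corollary 1.3.

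[9] C. M. Newman, Commun. Math. Phys. **74**, 119 (1980).

[10] D. Boyer and O. Miramontes, Phys. Rev. E **67**, 035102(R) (2003).

[11] E. Mossel and A. Sly, Ann. Probab. **41**, 294 (2013).

[12] R. Bauerschmidt and B. Dagallier, Commun. Pure Appl. Math. **77**, 2568 (2024).

[13] X. Chen, Z. Chen, Y. Yin and X. Zhang, arXiv:2411.03413.

[14] Y. R. Pei, arXiv:2609.20866.

[15] R. Eldan, F. Koehler and O. Zeitouni, Probab. Theory Relat. Fields **182**, 1035 (2022).

[16] Y. Chen and R. Eldan, arXiv:2203.04163.

[17] N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005); F. Martinelli, A. Sinclair and D. Weitz, Commun. Math. Phys. **250**, 301 (2004).

[18] A. Bovier and F. den Hollander, *Metastability: A Potential-Theoretic Approach* (Springer, 2015).

[19] D. Jeong, M. Y. Choi and H. Park, arXiv:cond-mat/0501099.

[20] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.
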